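\documentclass[preprint,aps,amsmath,amssymb]{revtex4-2}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\cyc}{\sum_{\rm cyc}}

\begin{document}

\title{Aharonov-Bohm and Aharonov-Casher Effects with Friction:
The Exact Net Force on a Moving Topological Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

We derive the net transverse force on a flux line or a pinned vortex moving
through an interacting medium with friction, at any temperature.
It equals the Aharonov-Casher (A-C) force of the net charge, which for a vortex
is the Magnus force of the total density, plus one correction that we obtain
exactly. The correction measures the failure of the transverse force to be a
Berry curvature. When force correlations decay in time, its stationary limit is
a three-point function that vanishes with the friction.
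For independent particles it is fixed by the Aharonov-Bohm (A-B) scattering
matrix and obeys a sharp bound.

We take the flux line first.
Ao and Niu\cite{an} argued that a moving line responds to the net charge around
it\cite{ac}, so that the A-B scattering\cite{ab} of one kind of carrier does not
determine the force. They concluded by analogy that the transverse force on a
vortex is universal, whatever the friction may be.
A Berry phase\cite{hw,at} does have this property: its curvature is a closed
two-form, and in a uniform medium closedness forbids any dependence on the core.
Scattering theory gives a different answer. For a thin line of flux $\Phi$ in an
ideal Fermi gas of density $n$ it yields the coefficient $n\sin\Phi$ in place of
$n\Phi$\cite{shelankov,sonin}. (We work in two dimensions, with $\hbar=1$ and
unit carrier charge.)
The first argument allows interactions but leaves out the effect of dissipation.
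The second includes dissipation but needs independent quasiparticles.

Both can be included. Write the transverse force on a line at ${\bf R}=(X,Y)$
with velocity ${\bf v}$ as $\Omega\,{\bf v}\times\hat{\bf z}$.
We shall prove that, in a finite sample of net charge $Q$,
\be
 \int d^2R\;\Omega=\Phi Q+\int_0^1 ds\int d^2R\;\Theta .
 \label{sum}
\ee
Here $s$ parametrizes the building up of the line, and $\Theta$ is given by
Eq.~(\ref{main}) below. No restriction is placed on the interactions, the
disorder, the temperature or the shape of the core.

The line carries a vector potential ${\bf a}_s({\bf r}-{\bf R})$, with field
$b_s$ and flux $\Phi(s)$, and a pinning potential $V_s({\bf r}-{\bf R})$.
Both $b_s$ and $V_s$ are smooth and vanish outside a core.
Put $\lambda=(X,Y,s)$. The medium has a gauge-invariant Hamiltonian $H(\lambda)$,
net charge density $n({\bf r})$ and net current density ${\bf j}({\bf r})$,
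and $\langle\cdot\rangle$ is its Gibbs average at inverse temperature $\beta$.
On a finite lattice all operators below are matrices. In the continuum we assume,
as usual, that the thermal traces converge.

A moving line also carries the scalar potential ${\bf v}\cdot{\bf a}$, so that its
electric field $-b\,{\bf v}\times\hat{\bf z}$ is confined to the core.
The Hamiltonian is then $H+v_X\Lambda_X+v_Y\Lambda_Y$, with
$(\Lambda_X,\Lambda_Y)=\int d^2r\,{\bf a}({\bf r}-{\bf R})\,n({\bf r})$.
We set $\Lambda_s=0$ and define
\be
 D_iO=\partial_iO+i[\Lambda_i,O],\qquad A_i=D_iH,\qquad
 G_{ij}=\partial_i\Lambda_j-\partial_j\Lambda_i .
\ee
The commutator in $D_X$ is a gauge transformation. It turns the variation
$-\partial_x{\bf a}$ into $-\partial_x{\bf a}+\nabla a_x=(0,-b)$, and similarly for
$D_Y$. If $U$ is the pinning energy, we therefore have
\be
 A_X=\int b\,j_y+\partial_XU,\qquad A_Y=-\int b\,j_x+\partial_YU,\qquad
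 G_{XY}=-\int b\,n .
 \label{local}
\ee
The net force on the line is the reaction to the Lorentz and pinning forces on
the medium, $F_i=-A_i-G_{ij}v_j$.
Let $\cL O=i[H,O]$. Since the $\Lambda_i$ and their derivatives all commute,
\be
 D_iA_j-D_jA_i=-\cL G_{ij},\qquad \cyc D_kG_{ij}=0 ,
 \label{curv}
\ee
where the sum runs over the three cyclic orders of $(i,j,k)$.

We use the Duhamel product of Hermitian operators,
\be
 (A;B)=\sum_{\alpha\mu}K_{\alpha\mu}\,\delta A_{\alpha\mu}\,\delta B_{\mu\alpha},
 \qquad K_{\alpha\mu}=\frac{p_\mu-p_\alpha}{E_\alpha-E_\mu},
\ee
where $\delta A=A-\langle A\rangle$, the $p_\alpha$ are the Gibbs weights, and
$K_{\alpha\mu}=\beta p_\alpha$ for equal energies.
It is symmetric and nonnegative, and satisfies
\be
 i\langle[A,B]\rangle=(A;\cL B)=-(\cL A;B),\qquad
 \partial_i\langle O\rangle=\langle D_iO\rangle-(A_i;O).
 \label{duh}
\ee
The first relation is read off from the matrix elements. The second is the usual
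formula $\partial_i\langle O\rangle=\langle\partial_iO\rangle-(\partial_iH;O)$,
with the terms in $\Lambda_i$ cancelling by the first.

Let the displacement $\delta{\bf R}$ grow as $e^{\eta t}$, so that
${\bf v}=\eta\,\delta{\bf R}$, and define
\[
 \hat O=\int_0^\infty dt\,e^{-\eta t}O(t)=(\eta-\cL)^{-1}O .
\]
The gauge transformation $\exp(i\,\delta R_j\Lambda_j)$ reduces the perturbation
to $\delta R_jA_j$. By Kubo's formula\cite{kubo} the response of $A_i$ is
\[
 -i\langle[\hat A_i,A_j]\rangle\,\delta R_j
 =-(A_i;A_j)\,\delta R_j+(\hat A_i;A_j)\,v_j .
\]
The first term belongs to the equilibrium force at the displaced position.
In the second we insert $A_j=(\eta-\cL)\hat A_j$ and use Eq.~(\ref{duh}).
The velocity-dependent force is then $-\gamma_{ij}v_j+\Omega_{ij}v_j$, with
\be
 \gamma_{ij}=\eta\,(\hat A_i;\hat A_j),\qquad
 \Omega_{ij}=\langle C_{ij}\rangle,\qquad
 C_{ij}=i[\hat A_i,\hat A_j]-G_{ij}.
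 \label{coef}
\ee
Thus $\gamma$ is the friction tensor and $\Omega=\Omega_{XY}$.
We use the same definitions when an index equals $s$.

Our central result is that, for every $\eta>0$,
\be
 \Theta\equiv\partial_X\Omega_{Ys}+\partial_Y\Omega_{sX}+\partial_s\Omega_{XY}
 =-\eta^2\cyc(\hat A_k;\hat C_{ij}) .
 \label{main}
\ee
For a Berry curvature the left side would vanish. The right side is built from
the same bilinear form as the friction. In particular, the Schwarz inequality
and $\eta^2(\hat C;\hat C)\le(C;C)$ give
\be
 |\Theta|\le\cyc\big[\gamma_{kk}\;\eta\,(C_{ij};C_{ij})\big]^{1/2}.
 \label{schwarz}
\ee

To prove Eq.~(\ref{main}), put $B_{ij}=i[\hat A_i,\hat A_j]$ and
$Z_{ij}=D_i\hat A_j-D_j\hat A_i$. Differentiating $(\eta-\cL)\hat A_j=A_j$ gives
\[
 (\eta-\cL)D_i\hat A_j=D_iA_j+i[A_i,\hat A_j].
\]
Now antisymmetrize, using Eq.~(\ref{curv}) and
$i[A_i,\hat A_j]+i[\hat A_i,A_j]=(2\eta-\cL)B_{ij}$. The result is
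$(\eta-\cL)Z_{ij}=(2\eta-\cL)B_{ij}-\cL G_{ij}$. Since $C_{ij}=B_{ij}-G_{ij}$,
its solution is
\[
 Z_{ij}=2B_{ij}+\cL\hat C_{ij}.
\]
The Jacobi identity gives $\cyc[B_{ij},\hat A_k]=0$. Hence, by
Eqs.~(\ref{curv}) and (\ref{duh}),
\[
 \cyc\langle D_kC_{ij}\rangle=\cyc i\langle[Z_{ij},\hat A_k]\rangle
 =\cyc(\cL\hat C_{ij};\cL\hat A_k).
\]
On the other hand, $\cL$ is antisymmetric in the Duhamel product, so
\[
 (A_k;C_{ij})=\eta^2(\hat A_k;\hat C_{ij})+(\cL\hat A_k;\cL\hat C_{ij}).
\]
By Eq.~(\ref{duh}), $\Theta=\cyc[\langle D_kC_{ij}\rangle-(A_k;C_{ij})]$.
The terms containing $\cL$ cancel, and Eq.~(\ref{main}) follows.
The proof applies to any three parameters of any Hamiltonian.

To obtain Eq.~(\ref{sum}), let ${\bf a}_s$ and $V_s$ vanish at $s=0$, where
$\Omega_{XY}=0$, and reach their actual form at $s=1$.
Integrate Eq.~(\ref{main}) over a disk of positions ${\bf R}$ so large that, on its
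boundary, the core lies outside a circle containing the sample.
There ${\bf a}$ is a pure gauge on the sample, so
$\langle n({\bf r})\rangle$ has its zero-field value, and $A_X=A_Y=0$.
Hence $\Omega_{Ys}=\langle\partial_s\Lambda_Y\rangle$ and
$\Omega_{sX}=-\langle\partial_s\Lambda_X\rangle$ on the boundary.
The first two derivatives in Eq.~(\ref{main}) integrate to
\[
 \int d^2r\,\langle n({\bf r})\rangle\oint
 \partial_s{\bf a}({\bf r}-{\bf R})\cdot d{\bf R}=-Q\,\frac{d\Phi}{ds}.
\]
Integration over $s$ gives Eq.~(\ref{sum}).
For a nondegenerate ground state and $\eta\to0$, $\Omega_{ij}$ is the Berry
curvature, the last term is absent, and the net-charge rule is recovered.

The result extends to an infinite medium. Since
$K_{\alpha\mu}=(p_\alpha+p_\mu)\tanh(\beta\omega/2)/\omega$ with
$\omega=E_\alpha-E_\mu$, we have
\be
 (A;B)=\frac1\pi\int dt\,\ln\coth\frac{\pi|t|}{2\beta}\;
 \langle\{\delta A(t),\delta B\}\rangle .
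 \label{real}
\ee
Every term of Eq.~(\ref{main}) is thus an integral of real-time correlation
functions against an integrable weight. Integrated over $\lambda$, the identity
holds in any thermodynamic limit in which these functions converge boundedly.
Suppose the medium is uniform, periodic or statistically homogeneous, and let a
bar denote the average over a unit cell or over the disorder.
Deform the core at fixed flux, in a gauge where $\partial_s{\bf a}$ has compact
support. All the $A_i$ and $G_{ij}$ are then local, the $X$ and $Y$ derivatives
average to zero, and
\be
 \partial_s\overline\Omega=\overline\Theta .
 \label{core}
\ee

The constant of integration is fixed by a tube of large radius $\ell$ with no pin.
We assume that the static current response is bounded,
$(\int g\,j_a;\int g\,j_a)\le\chi\int g^2$ for $a=x,y$, and that the mean density in
the tube tends to its zero-field value $\bar n$ as $\ell\to\infty$.
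Since $|\omega|/(\eta^2+\omega^2)\le1/2\eta$, Eqs.~(\ref{local}) and (\ref{duh})
give
\[
 |\langle[\hat A_X,\hat A_Y]\rangle|\le\frac{\chi}{2\eta}\int b^2=O(\ell^{-2}).
\]
Only $-\langle G_{XY}\rangle$ survives, and therefore
\be
 \overline\Omega=\Phi\bar n+\int ds\,\overline\Theta ,
 \label{net}
\ee
where $s$ runs from the infinitely wide tube to the actual line.

We turn next to the vortex. Thouless, Ao and Niu\cite{tan} expressed its
transverse force through the circulation of momentum far from the core.
Their formula requires a uniform medium, and the circulation of the normal fluid
has to be supplied separately. Setting it to zero gives $\Omega=\rho_s\kappa$,
the value defended in Ref.~\cite{an}, where $\kappa=2\pi/m$ is the circulation
quantum. Phonon scattering adds the Iordanskii term
$\rho_n\kappa$\cite{iordanskii,sonin}. Equation~(\ref{net}) gives the net force
without any assumption on the normal circulation.

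Give the bosons of a neutral superfluid a fictitious unit charge, and start from
a wide tube with $\Phi=2\pi$, in the state with no phase winding.
Raise a repulsive pin at its center, and then compress the flux into the pin.
As in Ref.~\cite{tan}, we treat the winding number as conserved, that is, we
neglect the escape of the vortex and use Gibbs weights within this sector.
When the pin is impenetrable and contains all the flux, the single-valued gauge
transformation $\exp(-i\sum_j\theta_j)$ removes ${\bf a}$. Here $\theta_j$ is the
polar angle of particle $j$ about ${\bf R}$.
What remains is an ordinary vortex of circulation $-\kappa\hat{\bf z}$ bound to a
wire. Since $2\pi\bar n=\rho\kappa$, with $\rho=\rho_s+\rho_n$ the total mass
density,
\be
 \overline\Omega=\rho\kappa+\int ds\,\overline\Theta .
 \label{vortex}
\ee
Further changes of the pin are covered by Eq.~(\ref{core}), and a substrate
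potential is allowed.
The analogy of Ref.~\cite{an} is thus an exact mapping, but the counterpart of the
net charge is the total density.
The value $\rho_s\kappa$ holds if and only if
$\int ds\,\overline\Theta=-\rho_n\kappa$.
By Eq.~(\ref{schwarz}), this needs a friction tensor that is not too small along
the deformation.

The relation between the transverse force and the friction becomes simpler in the
stationary limit, $\eta\to0$ taken after the thermodynamic limit at finite $\beta$.
Assume that the two- and three-point functions of the $\delta A_i$ are absolutely
integrable over their time differences, uniformly along the deformation, and that
$(G_{ij};G_{ij})$ is bounded. Then $\gamma_{ij}$ and $\Omega_{ij}$ converge by
Eq.~(\ref{real}), and $\gamma_{ij}$ tends to $\Gamma(A_i,A_j)$, where
\[
 \Gamma(A,B)=\frac\beta2\int dt\,\langle\delta A(t)\,\delta B\rangle .
\]
We claim that Eq.~(\ref{core}) remains true in integrated form, with
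\be
 \Theta=-\frac{i\beta}{2}\int\!\!\int dt\,dt'\,
 \big\langle\delta A_X(t)\,[A_Y(t'),A_s]\big\rangle .
 \label{dc}
\ee

The part of Eq.~(\ref{main}) containing $G_{ij}$ is at most
$\cyc[\eta\,\gamma_{kk}(G_{ij};G_{ij})]^{1/2}$ and tends to zero.
For the other part, define
\[
 M(\omega_1,\omega_2)=\int\!\!\int\frac{dt\,dt'}{(2\pi)^2}\,
 e^{-i\omega_1t-i\omega_2t'}\,\epsilon^{ijk}
 \langle\delta A_i(t)\,\delta A_j(t')\,\delta A_k\rangle ,
\]
and put $\omega_3=-\omega_1-\omega_2$. In the energy basis the product
$\epsilon^{ijk}(\delta A_i)_{\alpha\mu}(\delta A_j)_{\mu\nu}(\delta A_k)_{\nu\alpha}$
is cyclic in $\alpha,\mu,\nu$. Weighting it by $p_\alpha$ gives
$M(\omega_1,\omega_2)$, and weighting it by $p_\mu$ gives $M(\omega_2,\omega_3)$.
The part containing $B_{ij}$ is therefore
\be
 -i\int\!\!\int d\omega_1d\omega_2\,\frac{\tanh(\beta\omega_1/2)}{\omega_1}\,
 \big[M(\omega_1,\omega_2)+M(\omega_2,\omega_3)\big]\,w_\eta ,
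 \label{spec}
\ee
where
\[
 w_\eta=\frac{\eta^2}{(\eta^2+\omega_1^2)(\eta-i\omega_2)(\eta-i\omega_3)} .
\]
By Eq.~(\ref{real}) and Parseval's formula, this expression also holds in the
infinite system.
The kernel scales as $w_\eta(\omega)=\eta^{-2}w_1(\omega/\eta)$.
The Schwarz inequality in $\omega_2$ gives $\int\!\!\int|w_1|\le\pi^2$, and contour
integration gives
\[
 \int\!\!\int w_1=\int\frac{2\pi\,d\omega_1}{(1+\omega_1^2)(2+i\omega_1)}
 =\frac{2\pi^2}{3}.
\]
By assumption $M$ is bounded and continuous. Hence (\ref{spec}) is uniformly
bounded and tends to $-(2\pi^2i\beta/3)M(0,0)$.
A cyclic permutation of the three operators multiplies their spectral function by
a factor $e^{\beta\omega}$, which is one at zero frequency.
The six terms of $M(0,0)$ thus form three equal commutators. This proves
Eq.~(\ref{dc}), and dominated convergence carries Eq.~(\ref{core}) to the limit.

It follows that $\Theta$ vanishes if the friction vanishes in even one direction.
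To see this, let $O_\tau=-i\int_{-\tau}^{\tau}dt'\,[A_Y(t'),A_s]$, and assume that
it too has an integrable autocorrelation for each finite $\tau$.
The region $|t'|\le\tau$ of Eq.~(\ref{dc}) contributes $\Gamma(A_X,O_\tau)$, and
$\Gamma$ is a nonnegative form. Thus
\be
 |\Theta|\le\big[\gamma_{XX}\,\Gamma(O_\tau,O_\tau)\big]^{1/2}
 +\frac\beta2\int dt\int_{|t'|>\tau}dt'\,
 \big|\langle\delta A_X(t)[A_Y(t'),A_s]\rangle\big| .
 \label{stab}
\ee
The last term tends to zero as $\tau\to\infty$, so $\gamma_{XX}=0$ implies
$\Theta=0$. Cores connected by a frictionless deformation therefore feel the same
mean transverse force, whatever the interactions.
Equations (\ref{net}) and (\ref{vortex}) themselves hold at $\eta=0$ if the
stationary Hall conductivity is a bounded kernel, because the commutator term for
the wide tube is then again $O(\int b^2)$.

These decay assumptions can fail through hydrodynamic long-time tails, and one must
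then keep $\eta$ finite. A viscous two-dimensional fluid is the important example.
There the core drags the normal fluid with it\cite{hv}, and two-fluid theory shows
that the transverse coefficient approaches $\rho_s\kappa$ only as the inverse
square of a logarithm\cite{tgvfr}.
Equation~(\ref{vortex}) is not subject to the decay assumptions and covers this
regime as well.

For independent fermions or bosons with a continuous spectrum, Eq.~(\ref{dc}) can
be evaluated in terms of the A-B effect. Let $f(E)$ be the occupation number and
$S(E)$ the scattering matrix of the line at rest. By the first-order formula for
the variation of $S$, the Hermitian matrix $W_j=iS^\dagger\partial_jS$ is $2\pi$
times the on-shell matrix of $A_j$ between energy-normalized scattering states.
Wick's theorem gives
\begin{align*}
 &\int\!\!\int dt\,dt'\,\langle\delta A_i(t)\,\delta A_j(t')\,\delta A_k\rangle\\
 &\qquad=\int\frac{dE}{2\pi}\big[f(1\mp f)^2\tr W_iW_jW_k
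 \mp f^2(1\mp f)\tr W_iW_kW_j\big],
\end{align*}
with the upper signs for fermions. Using $\beta f(1\mp f)=-f'$, and treating the
two-point function in the same way, we find
\be
 \Theta=-\frac{i}{4\pi}\int dE\,(-f')\tr W_X[W_Y,W_s],\qquad
 \gamma_{ij}=\frac1{4\pi}\int dE\,(-f')\tr W_iW_j .
 \label{wz}
\ee
The first expression is the thermal average of the Wess-Zumino form
$-\tr(S^\dagger dS)^3/12\pi$.
In a degenerate metal, then, filled bands and ions enter Eq.~(\ref{net}) only
through $\bar n$. The rest of the A-C force is determined by the A-B scattering at
the Fermi level along the deformation.

For such a metal $-f'$ is a delta function, and we have the bound
\be
 |\Theta|\le(8\pi\det\gamma)^{1/2},
 \label{sharp}
\ee
where $\gamma$ is the $3\times3$ friction tensor.
Both sides scale in the same way under linear changes of the parameters, so we may
take the $W_j$ orthogonal in the trace product. If $W_Y$ has eigenvalues $y_a$, then
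in the Hilbert-Schmidt norm
\[
 \|[W_Y,W_s]\|^2=\sum_{a\ne b}(y_a-y_b)^2|(W_s)_{ab}|^2\le2\|W_Y\|^2\|W_s\|^2 .
\]
Hence $|\tr W_X[W_Y,W_s]|\le\sqrt2\,\|W_X\|\,\|W_Y\|\,\|W_s\|$, which is
Eq.~(\ref{sharp}). Three Pauli matrices give equality, so the constant cannot be
lowered. For any band structure, the mean transverse coefficients of two cores
differ by at most $\int ds\,\overline{(8\pi\det\gamma)^{1/2}}$.

A known case checks the signs and shows that $\Theta$ is really present.
Take an axially symmetric line in a uniform Fermi gas of density $n=k^2/4\pi$,
with phase shifts $\delta_l$, and put $x_l=2(\delta_{l+1}-\delta_l)$, so that
$\sum_lx_l=\Phi$. Translations conjugate $S$ by $e^{-i{\bf k}\cdot{\bf R}}$, which
gives
\[
 (W_X+iW_Y)|l\rangle=k\,(e^{-ix_l}-1)|l+1\rangle,\qquad
 W_s|l\rangle=-2(\partial_s\delta_l)|l\rangle .
\]
Equation~(\ref{wz}) becomes $\Theta=-n\sum_l(1-\cos x_l)\,\partial_sx_l$.
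All $x_l$ are small for the wide tube, so Eq.~(\ref{net}) yields
\[
 \Omega=n\Phi-n\sum_l(x_l-\sin x_l)=n\sum_l\sin x_l .
\]
This is the partial-wave formula\cite{cleary,sonin}. For a thin line only one $x_l$
is nonzero, and $\Omega=n\sin\Phi$. The difference between the Berry phase and
scattering answers is exactly the integral of $\Theta$.

A word is due on the vibrating wire\cite{vinen} and vortex precession\cite{zieve}
experiments, which Ref.~\cite{an} invokes in support of universality.
They concern circulation trapped on a macroscopic wire. When the wire is much
larger than the mean free path, the transverse force from the normal fluid is
already known to be small\cite{tgvfr}.
A test of Eq.~(\ref{core}) would instead compare different cores under conditions
of appreciable friction. We have not evaluated $\Theta$ for helium.

Several ingredients above have earlier sources.
Robbins and Berry studied the two-form of a chaotic system and the question of its
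closedness, and separated the reaction force into geometric magnetism and
friction\cite{rb}. The Kubo expression for both at finite temperature is in
Ref.~\cite{cdh}, and $\hat A_i$ is closely related to the regularized adiabatic
gauge potential\cite{ksmp}.
The scattering formula for $\gamma_{ij}$ is known from Ref.~\cite{bode}, where the
transverse force itself requires a nonadiabatic correction to $S$.
Three-forms describing a flow of Berry curvature, including the Wess-Zumino form,
occur for gapped ground states\cite{ks} and for conformal boundary conditions and
their reflection matrices\cite{wen,choi,lw}.
To our knowledge the new results here are the identity (\ref{main}) for an
arbitrary interacting Gibbs state, the net-force formulas (\ref{sum}), (\ref{net})
and (\ref{vortex}), the stationary limit (\ref{dc}), and the bounds (\ref{stab})
and (\ref{sharp}).

In conclusion, a moving flux line sees the net charge, and a moving vortex the
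total density, up to the single correction $\int ds\,\overline\Theta$.
Under the stated decay assumptions the universality claimed in Ref.~\cite{an}
holds when there is no friction. With friction it fails in general, by the amount
given in Eq.~(\ref{main}).

\begin{thebibliography}{99}

\bibitem{an} P. Ao and Q. Niu, arXiv:cond-mat/9803105.

\bibitem{ac} Y. Aharonov and A. Casher, Phys. Rev. Lett. {\bf 53}, 319 (1984).

\bibitem{ab} Y. Aharonov and D. Bohm, Phys. Rev. {\bf 115}, 485 (1959).

\bibitem{hw} F. D. M. Haldane and Y.-S. Wu, Phys. Rev. Lett. {\bf 55}, 2887 (1985).

\bibitem{at} P. Ao and D. J. Thouless, Phys. Rev. Lett. {\bf 70}, 2158 (1993).

\bibitem{shelankov} A. L. Shelankov, Europhys. Lett. {\bf 43}, 623 (1998).

\bibitem{sonin} E. B. Sonin, Phys. Rev. B {\bf 55}, 485 (1997);
arXiv:cond-mat/0104221.

\bibitem{kubo} R. Kubo, J. Phys. Soc. Jpn. {\bf 12}, 570 (1957).

\bibitem{tan} D. J. Thouless, P. Ao, and Q. Niu,
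Phys. Rev. Lett. {\bf 76}, 3758 (1996).

\bibitem{iordanskii} S. V. Iordanskii, Sov. Phys. JETP {\bf 22}, 160 (1966).

\bibitem{hv} H. E. Hall and W. F. Vinen,
Proc. R. Soc. London A {\bf 238}, 215 (1956).

\bibitem{tgvfr} D. J. Thouless, M. R. Geller, W. F. Vinen, J.-Y. Fortin, and
S. W. Rhee, Phys. Rev. B {\bf 63}, 224504 (2001).

\bibitem{cleary} R. M. Cleary, Phys. Rev. {\bf 175}, 587 (1968).

\bibitem{vinen} W. F. Vinen, Proc. R. Soc. London A {\bf 260}, 218 (1961).

\bibitem{zieve} R. J. Zieve, Yu. M. Mukharsky, J. D. Close, J. C. Davis, and
R. E. Packard, J. Low Temp. Phys. {\bf 91}, 315 (1993).

\bibitem{rb} J. M. Robbins and M. V. Berry,
Proc. R. Soc. London A {\bf 436}, 631 (1992);
M. V. Berry and J. M. Robbins, {\it ibid.} {\bf 442}, 659 (1993).

\bibitem{cdh} M. Campisi, S. Denisov, and P. H\"anggi,
Phys. Rev. A {\bf 86}, 032114 (2012).

\bibitem{ksmp} M. Kolodrubetz, D. Sels, P. Mehta, and A. Polkovnikov,
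Phys. Rep. {\bf 697}, 1 (2017).

\bibitem{bode} N. Bode, S. Viola Kusminskiy, R. Egger, and F. von Oppen,
Phys. Rev. Lett. {\bf 107}, 036804 (2011);
M. Thomas, T. Karzig, S. Viola Kusminskiy, G. Zar\'and, and F. von Oppen,
Phys. Rev. B {\bf 86}, 195419 (2012).

\bibitem{ks} A. Kapustin and L. Spodyneiko, Phys. Rev. B {\bf 101}, 235130 (2020).

\bibitem{wen} X. Wen, arXiv:2507.12546.

\bibitem{choi} Y. Choi, H. Ha, D. Kim, Y. Kusuki, S. Ohyama, and S. Ryu,
arXiv:2507.12525.

\bibitem{lw} C.-Y. Lo and X. Wen, arXiv:2602.21301.

\end{thebibliography}

\end{document}
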